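\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\dbar}{\bar\partial}
\newcommand{\IFT}{\mathbb I_{\mathrm{FT}}}
\newcommand{\IB}{\mathbb I_{\mathcal B}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
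\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\an}{\mathrm{an}}

\title[Non-linearisability of Fock--Thomas spaces]
{Fock--Thomas spaces of order at least four are non-linearisable
in every genus $g\geq3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Fock--Thomas space of higher complex structures of
order $n\geq3$ on a closed surface of genus $g\geq2$ is a holomorphic
vector bundle over Teichm\"uller space, equivariantly for a
finite-index subgroup of the mapping class group, if and only if
$g=2$ or $n=3$. We also answer a question of Nolte: the two canonical
complex structures on this space differ exactly when $n\geq4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The moduli space of higher complex structures is a smooth vector
bundle over Teichm\"uller space in a canonical way, and it is a
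holomorphic vector bundle once choices are made. We show that from
genus three and order four onwards it has no vector bundle structure
that is both holomorphic and invariant under the mapping class group.
The obstruction appears in the quadratic terms along the Fuchsian
locus, and it comes from the Poisson bracket on the cotangent bundle
of the surface.

Let $S$ be a closed oriented surface of genus $g\geq2$, with
Teichm\"uller space $\cT$ and mapping class group $\Mod_g$. Fock and
Thomas \cite{FT} introduced $n$-complex structures on $S$ and their
moduli space $\cT^n$ as a conjectural model for the Hitchin component
of $\mathrm{PSL}_n(\mathbb R)$. These spaces form a tower
$$
 \cdots\longrightarrow\cT^4\longrightarrow\cT^3
 \longrightarrow\cT^2=\cT .
$$
Each carries a complex structure $\IFT$, for which holomorphic families
of higher Beltrami differentials give holomorphic maps. Write $E_k$ and
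$V_k$ for the holomorphic vector bundles on $\cT$ with fibres
$H^0(C,K_C^k)$ and $H^1(C,T_C^k)$, so that $V_k=E_{k+1}^\vee$.
For a subgroup $\Gamma\subset\Mod_g$, call $\cT^n$
\emph{$\Gamma$-linearisable} if $(\cT^n,\IFT)$ is
$\Gamma$-equivariantly biholomorphic to the total space of some
$\Gamma$-equivariant holomorphic vector bundle on $\cT$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $g\geq2$ and $n\geq3$, and let $\Gamma\subset\Mod_g$ have finite
index.
\begin{enumerate}
\item The space $\cT^n$ is $\Gamma$-linearisable if and only if $g=2$
or $n=3$.
\item For $3\leq k<n$, the projection $\cT^n\to\cT^k$ has a
$\Gamma$-equivariant holomorphic section if and only if $g=2$.
\end{enumerate}
\end{theorem}

The closest earlier results are due to Nolte \cite{Nolte}. He proved
that $\IFT$ is integrable and that, if the group action is ignored,
$(\cT^n,\IFT)$ is a holomorphic vector bundle over $\cT$
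\cite[Proposition~B and Corollary~C]{Nolte}. Using harmonic
representatives, he also constructed a $\Mod_g$-equivariant
diffeomorphism
\begin{equation}\label{eq:harmonic}
 \cT^n\longrightarrow V_2\oplus\cdots\oplus V_{n-1},
\end{equation}
and hence a second invariant complex structure $\IB$, pulled back from
the target. He left open whether $\IFT=\IB$, and suspected that they
differ. By Theorem~\ref{thm:main}, for $g\geq3$ and $n\geq4$ the two
structures are not even equivariantly isomorphic. In genus two they are
equivariantly isomorphic, and a separate local calculation is needed
to tell them apart.

\begin{theorem}[The two complex structures]\label{thm:two}
Let $g\geq2$ and $n\geq3$. Then $\IFT=\IB$ if and only if $n=3$.
\end{theorem}

The same threshold in $n$ occurs for Hitchin components. In rank two,
minimal surfaces parametrise them by vector bundles over $\cT$
\cite{Labourie}, whereas uniqueness of the minimal surface fails in
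higher rank \cite{SS}. We use neither result.

We reduce Theorem~\ref{thm:main} to a statement about ordinary Riemann
surfaces. Projective connections form a torsor under $E_2$ on the
moduli stack $\cM_g$. Multiplication gives a map
$E_2\to\Hom(E_1,E_3)$, and we denote the image of the class of the
torsor by
$$
 \xi_g\in H^1\bigl(\cM_g,\Hom(E_1,E_3)\bigr).
$$

\begin{theorem}[Survival of the projective class]\label{thm:xi}
For every $g\geq3$, the class $\xi_g$ and its analytification are
nonzero.
\end{theorem}

The original torsor is known to be nontrivial: by work of Zhao and of
Deroin--Guillot, Kodaira fibrations carry no holomorphic family of
projective structures; see \cite[Corollary~6.1]{DG}.
Theorem~\ref{thm:xi} says that the obstruction persists when the
connection may depend on an abelian differential and have simple poles
at its zeros, provided that the product of the two is linear in the
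differential.

The reduction has two steps. The quadratic term of a linearisation is
represented by a kernel on $C\times C$ with a prescribed double pole on
the diagonal. Donagi and Witten described the first obstruction to
splitting supermoduli space by kernels of this kind \cite{DW}. We then
take a regularised trace of the kernel, in the manner of
Beilinson--Schechtman \cite{BS}. After a universal correction, the trace
transforms by a nonzero multiple of the Schwarzian derivative and
trivialises $\xi_g$.

To prove Theorem~\ref{thm:xi}, we use two tools from the work of
Corr\^ea, Donagi and Noja \cite{CDN}. Their comparison theorem replaces
a holomorphic trivialisation by an algebraic one. Their method of
excluding a leading polar coefficient, by moving the attaching point of
an elliptic tail, extends it to the boundary. We then restrict to the
boundary to lower the genus, and finish with plane quartics.

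Section~\ref{sec:charts} constructs holomorphic charts on $\cT^n$.
Section~\ref{sec:trace} contains the reduction, and
Section~\ref{sec:boundary} proves Theorem~\ref{thm:xi}.
Section~\ref{sec:harmonic} proves Theorem~\ref{thm:two}, and
Section~\ref{sec:end} assembles the proof of Theorem~\ref{thm:main}.

\section{Higher complex structures and holomorphic charts}
\label{sec:charts}

We need charts in which the complex structure of the surface and the
higher coefficients vary on disjoint discs. We construct them after
recalling the definitions. The construction also recovers the
integrability of $\IFT$ proved in \cite{Nolte}.

\subsection{Conventions and the gauge action}

Fix a reference complex structure $C$ on $S$, with local coordinate
$z$, and write $K=K_C$ and $T=K^{-1}$. Let $p,\bar p$ be the linear
functions on $T^*S$ defined by $\partial_z,\partial_{\bar z}$. We write
a section of $T^k$ as $up^k$, or simply as $u$. A prime denotes
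$\partial_z$. The Poisson bracket is
$$
 \{up^k,vp^l\}=(k\,uv'-l\,u'v)\,p^{k+l-1}.
$$
We write $A^0$ and $A^{0,1}$ for smooth sections and smooth
$(0,1)$-forms. Serre duality is normalised by
$\langle\psi,\mu\rangle=\frac1\pi\int_C\psi\mu\,dA$, where $dA$ is
Euclidean area in the coordinate $z$. A holomorphic differential that
vanishes on a disc is zero. Hence, for $k\geq1$, every class in
$H^1(C,T^k)$ has a representative supported in any prescribed disc.

An \emph{$n$-complex structure} is a field of ideals
$$
 I=\langle p^n,\,-\bar p+m\rangle,\qquad
 m=\sum_{k=1}^{n-1}m_kp^k,\qquad m_k\in A^{0,1}(T^k),\quad |m_1|<1.
$$
Our $m_k$ is the coefficient $\mu_{k+1}$ of \cite{FT}, and $m_1$ is the
Beltrami differential of the underlying complex structure. The space
$\cT^n$ is the quotient by the flows of time-dependent real
Hamiltonians vanishing on the zero section. If such a Hamiltonian is
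congruent modulo $I$ to $w=\sum_{k\geq1}w_kp^k$, then it acts by
\begin{equation}\label{eq:gauge}
 \delta m=\dbar w+\{w,m\}\pmod{p^n};
\end{equation}
this is the variation formula of \cite{FT}. The structures with $m_k=0$
for all $k\geq2$ form the \emph{Fuchsian locus} $\cT\subset\cT^n$.

Let $G$ be the nilpotent group with Lie algebra
$\bigoplus_{k=2}^{n-1}A^0(T^k)$, acting by integration of
\eqref{eq:gauge}. It fixes $m_1$. Two structures define the same point
of $\cT^n$ exactly when they are related by an element of $\Diff_0(S)$
followed by an element of $G$. Indeed, a Hamiltonian flow as above is
the cotangent lift of an isotopy composed with the flow of a
Hamiltonian vanishing to second order. By \eqref{eq:gauge}, the latter
preserves each $G$-orbit. Conversely, put $P=p-\bar m_1\bar p$. Modulo
$I$, the real function $uP^k+\bar u\bar P^k$ has leading term
$u(1-|m_1|^2)^kp^k$. Working degree by degree, we can therefore
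represent any $w$ in the Lie algebra of $G$ by a real Hamiltonian
vanishing to second order, smoothly along the trajectory of $w$.

\subsection{Charts with disjoint supports}

A family $m(t)$ is \emph{holomorphic} if its coefficients are jointly
smooth and are holomorphic in $t$. This property is preserved by a
fixed element of $G$, by a fixed diffeomorphism, and by a change of
reference structure. The last two act pointwise by complex-linear
substitutions in $(p,\bar p)$.

Choose disjoint closed discs $D_1,D_2\subset C$. For $1\leq k<n$,
choose a complement $U_k$ to $\dbar A^0(T^k)$ in $A^{0,1}(T^k)$, with
$U_1$ supported in $D_1$ and the other $U_k$ supported in $D_2$. A small
ball $B\subset U_1$ is a chart $s\mapsto C_s$ of $\cT$.

Away from $D_1$, the functions $(z,s)$ are holomorphic coordinates on
the universal curve. A form supported away from $D_1$ can thus be read
on every $C_s$, and its cohomology class varies holomorphically by
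Serre duality. In particular, $U_k$ trivialises $V_k$ over $B$ for
$k\geq2$. Moreover, if $m_1=s$ and the higher $m_k$ vanish near $D_1$,
then the same higher coefficients describe the ideal with respect to
the reference structure $C_s$.

\begin{proposition}[Holomorphic charts]\label{prop:charts}
The slices $\Sigma=B\times U_2\times\cdots\times U_{n-1}$ form a
$\Mod_g$-invariant holomorphic atlas on $\cT^n$, in which holomorphic
families give holomorphic maps. For $n\geq3$, the projection
$\cT^n\to\cT^{n-1}$ is an equivariant holomorphic torsor under the
pullback of $V_{n-1}$. The vertical tangent bundle of $\cT^n\to\cT$
along the Fuchsian locus is $V_2\oplus\cdots\oplus V_{n-1}$.
\end{proposition}

\begin{proof}
Since $H^0(C,T^k)=0$, the elliptic map
\begin{equation}\label{eq:slice}
 A^0(T^k)\oplus U_k\longrightarrow A^{0,1}(T^k),\qquad
 (w,u)\longmapsto\dbar w+\{w,s\}+u,
\end{equation}
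is invertible at $s=0$, and hence for $s\in B$ after shrinking $B$.
Solving degree by degree, we find that every $m$ with $m_1\in B$ is
$G$-equivalent to exactly one point of $\Sigma$. The group $\Diff_0(S)$
acts freely on complex structures, with quotient $\cT$ \cite{EE}.
Thus $\Sigma$ maps bijectively onto $\cT^n|_B$.

Let $m(t)$ be a holomorphic family whose image lies over $B$. There are
smooth families $f_t\in\Diff_0(S)$ and $g_t\in G$ such that
$\sigma(t)=g_tf_tm(t)\in\Sigma$. At a given parameter $t_0$ we may
assume that $f_{t_0}$ and $g_{t_0}$ are trivial. Then $d\sigma$ and $dm$
agree at $t_0$ modulo the image of \eqref{eq:gauge}. This image is a
complex subspace, complementary to $\bigoplus_{k\geq1}U_k$ by
\eqref{eq:slice} and triangularity. Hence $d\sigma$ is complex linear,
and $\sigma$ is holomorphic. Applied to another slice, or to a
translate by a mapping class, this proves compatibility and invariance
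of the charts. The tangent space is the complex quotient by the image
of \eqref{eq:gauge}, so the resulting structure is $\IFT$.

Now take the underlying complex structure as reference, so that
$m_1=0$. Adding a form to $m_{n-1}$ commutes with $G$, and adding an
exact form does not change the orbit. This defines a natural action of
$V_{n-1}$, which in the chart is translation in $U_{n-1}$. The last
assertion follows from \eqref{eq:gauge} at $m=0$.
\end{proof}

\section{The quadratic term and its trace}
\label{sec:trace}

Both parts of Theorem~\ref{thm:main} lead to a map of the following
kind. We shall show that its quadratic term trivialises $\xi_g$.

\begin{definition}[Linearising coordinates]
Let $3\leq c\leq n-1$. A \emph{linearising coordinate of degree $c$} is
a holomorphic map $\Phi:\cT^n\to V_c$ over $\cT$ whose vertical
derivative along the Fuchsian locus is the identity on the summand
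$V_c$.
\end{definition}

Throughout this section, $\Phi$ is a $\Mod_g$-equivariant linearising
coordinate of degree $c=b+1$, where $b\geq2$.

\subsection{A kernel on the square of the curve}

For $\mu\in A^{0,1}(T^2)$ and $\nu\in A^{0,1}(T^b)$, put
$$
 \beta(\mu,\nu)=\partial_\epsilon\partial_\delta\,
 \Phi(\epsilon\mu+\delta\nu)\big|_{\epsilon=\delta=0}
 \in H^1(C,T^{b+1}).
$$
By \eqref{eq:gauge}, the derivative of $\Phi$ at $\delta\nu$ kills
$\dbar u+\delta\{u,\nu\}$ for every $u\in A^0(T^2)$. Differentiating in
$\delta$, and then exchanging the roles of the two arguments, gives
\begin{equation}\label{eq:beta}
 \beta(\dbar u,\nu)=-[\{u,\nu\}],\qquad
 \beta(\mu,\dbar v)=-[\{v,\mu\}]
\end{equation}
for $u\in A^0(T^2)$ and $v\in A^0(T^b)$.

Let $q\in H^0(C,K^{b+2})$. Call a section $F(x,y)$ of
$K^3\boxtimes K^{b+1}(2\Delta)$ on $C\times C$ \emph{admissible for $q$}
if its polar part along the diagonal $\Delta$ is
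\begin{equation}\label{eq:polar}
 \frac{2q(x)+b\,q(y)}{(x-y)^2}.
\end{equation}
For local holomorphic sections $u$ of $T^2$ and $v$ of $T^b$, this gives
\begin{equation}\label{eq:residues}
 \Res_{x=y}F\,u(x)=(b+2)qu'+2q'u,\qquad
 \Res_{y=x}F\,v(y)=(b+2)qv'+b\,q'v.
\end{equation}
Integration by parts shows that the right-hand sides pair with $\nu$
and $\mu$ to give $-\langle q,\{u,\nu\}\rangle$ and
$-\langle q,\{v,\mu\}\rangle$, respectively. They are therefore
independent of the coordinate. Either one determines the polar part, so
\eqref{eq:polar} is intrinsic. By the K\"unneth formula,
$H^1(C\times C,K^3\boxtimes K^{b+1})=0$. Admissible kernels therefore
exist, also locally in holomorphic families, and form a torsor under
$H^0(K^3)\otimes H^0(K^{b+1})$.

\begin{lemma}[The kernel of the quadratic term]\label{lem:kernel}
There is a choice of admissible kernel $F_q$ that is linear in $q$,
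holomorphic over $\cT$, and $\Mod_g$-equivariant.
\end{lemma}

\begin{proof}
Choose disjoint discs $D,D'$ and an admissible $F$. For $\mu$ supported
in $D$ and $\nu$ supported in $D'$, consider
\begin{equation}\label{eq:form}
 \langle q,\beta(\mu,\nu)\rangle+\langle F,\mu\otimes\nu\rangle.
\end{equation}
If $\mu=\dbar u$, then $u$ is holomorphic on $D'$, and Stokes' theorem
gives $\langle F(\cdot,y),\dbar u\rangle=-\Res_{x=y}Fu$ for $y\in D'$.
The second term of \eqref{eq:form} is then
$\langle q,\{u,\nu\}\rangle$, which cancels the first by
\eqref{eq:beta}. The same happens if $\nu$ is exact. Thus
\eqref{eq:form} is a bilinear form on $H^1(T^2)\times H^1(T^b)$. By
Serre duality, it vanishes for exactly one admissible kernel $F_q$.

By uniqueness, $F_q$ does not change when the discs shrink. It is
therefore independent of the discs, because $C\times C\setminus\Delta$
is connected. Uniqueness also gives linearity and equivariance.

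For holomorphicity, take $D$ and $D'$ disjoint from $D_1$. Then
$s+\epsilon\mu+\delta\nu$ is a holomorphic family, so $\beta(\mu,\nu)$
is holomorphic in $s\in B$. If $q$ and $F$ vary holomorphically, so
does \eqref{eq:form}, and hence so does $F_q-F$.
\end{proof}

\subsection{The regularised trace}

For a change of coordinate $\zeta=\zeta(z)$, write $N=\zeta''/\zeta'$
and let $\cS=N'-\frac12N^2$ be the Schwarzian derivative. A projective
connection $\Pi$ transforms by
$\Pi^z=(\Pi^\zeta\circ\zeta)\,\zeta'^2+\cS$.

\begin{definition}[Relaxed projective connections]
A \emph{relaxed projective connection} on $C$ assigns to each
$\phi\in H^0(C,K)$, linearly, local holomorphic functions $Q^z_\phi$
satisfying
\begin{equation}\label{eq:relaxed}
 Q^z_\phi=(Q^\zeta_\phi\circ\zeta)\,\zeta'^3+\cS\phi,
\end{equation}
where $\phi$ on the right is written in the coordinate $z$.
\end{definition}

A projective connection gives the example $Q_\phi=\Pi\phi$. Relaxed
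projective connections thus form a torsor under $\Hom(E_1,E_3)$ with
class $\xi_g$. The torsor is algebraic, since \eqref{eq:relaxed} makes
sense for \'etale coordinates.

\begin{proposition}[The trace of the kernel]\label{prop:trace}
If there is a $\Mod_g$-equivariant linearising coordinate, then the
analytification of $\xi_g$ vanishes.
\end{proposition}

\begin{proof}
For $x$ in a coordinate disc and $y\in C$, choose a Cauchy kernel
$$
 \kappa(y,x)=\frac1{y-x}+\kappa_0(y,x).
$$
This is a section of $K^{b+1}$ in $y$ and of $T^b$ in $x$, holomorphic
off the diagonal; the displayed formula holds near the diagonal, with
$\kappa_0$ holomorphic. It exists, also locally in families, because
$H^1(C,K^{b+1})=0$.

Fix $\phi\in H^0(K)$. For $\psi\in H^0(K^{b+1})$, put $q=\phi\psi$ and
$$
 R_x\psi=F_q(x,\cdot)-(b+2)\,q(x)\,\partial_x\kappa(\cdot,x)
 -b\,q'(x)\,\kappa(\cdot,x).
$$
The poles at $y=x$ cancel, so $R_x$ is an endomorphism of
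$H^0(K^{b+1})$. The subtracted term is the second operator of
\eqref{eq:residues}, applied in $x$. Hence $\tr R_x$ is a cubic
differential on the disc.

For a holomorphic germ $e(y,x)$ with the same weights as $\kappa$, put
$$
 \Lambda(e)=\bigl[(b+2)\phi\,\partial_xe+b\,\phi\,\partial_ye
 +b\,\phi'e\bigr]_{y=x},
 \qquad
 \tau^z_\phi=\tr R_x+\Lambda(\kappa_0).
$$
If $e=\psi_0(y)v(x)$, then
$\Lambda(e)=(b+2)(\phi\psi_0)v'+b(\phi\psi_0)'v$. This has two
consequences. First, $\Lambda$ is an intrinsic operator with values in
$K^3$. Secondly, if $\psi_0$ is global, adding $\psi_0(y)v(x)$ to
$\kappa$ changes $R_x$ by an operator of rank at most one with trace
$-\Lambda(e)$. Any two Cauchy kernels differ by a sum of such terms, so
$\tau^z_\phi$ does not depend on $\kappa$.

The coordinate enters only through the definition of $\kappa_0$. Thus
$\tau^z_\phi-(\tau^\zeta_\phi\circ\zeta)\zeta'^3=\Lambda(e)$, where
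$$
 e=\frac{\zeta'(y)^{b+1}\zeta'(x)^{-b}}{\zeta(y)-\zeta(x)}-\frac1{y-x}.
$$
Put $j=b+\frac12$ and $d=y-x$, and evaluate $N$ and $\cS$ at $x$. We
have
\begin{align*}
 \frac{\sqrt{\zeta'(y)\zeta'(x)}}{\zeta(y)-\zeta(x)}
 &=\frac1d\Bigl(1+\frac{\cS}{12}d^2+O(d^3)\Bigr),\\
 \Bigl(\frac{\zeta'(y)}{\zeta'(x)}\Bigr)^{j}
 &=1+jNd+\tfrac12(jN'+j^2N^2)d^2+O(d^3).
\end{align*}
Hence $e=jN+e_1d+O(d^2)$, with
$e_1=\frac1{12}\cS+\frac12(jN'+j^2N^2)$. On the diagonal,
$\partial_ye=e_1$ and $\partial_xe=jN'-e_1$. Therefore
\begin{align*}
 \Lambda(e)&=\bigl((b+2)jN'-2e_1\bigr)\phi+bjN\phi'\\
 &=bj\,(N\phi'-N'\phi)+\bigl(2j^2-\tfrac16\bigr)\cS\phi.
\end{align*}
By the chain rule, the corresponding defect in the transformation law
of $\phi''$ is
$$
 3N\phi'+(N'-2N^2)\phi=3(N\phi'-N'\phi)+4\cS\phi.
$$
Since $2j^2-\frac16-\frac43bj=\frac13(2b^2+4b+1)\neq0$, the functions
$$
 Q^z_\phi=\frac{3\tau^z_\phi-bj\,\phi''}{2b^2+4b+1}
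$$
satisfy \eqref{eq:relaxed}. They are linear in $\phi$, and they are
holomorphic over $\cT$ and equivariant by Lemma~\ref{lem:kernel}. They
give a holomorphic section of the torsor over $\cM_g^{\an}$.
\end{proof}

\section{Nonvanishing on the moduli of smooth curves}
\label{sec:boundary}

Section~\ref{sec:trace} produced a holomorphic family of relaxed
projective connections from a linearising coordinate. We now show that
no such family exists for $g\geq3$. We first make it algebraic, then
lower the genus, and finally treat genus three. On $\Mbar_g$ we continue
to write $E_k$ for the direct image of the $k$-th power of the relative
dualising sheaf.

\subsection{Passage to algebraic sections}

We use the following comparison theorem.

\begin{theorem}[{\cite[Theorem~1.2]{CDN}}]\label{thm:gaga}
Let $X$ be a normal projective complex variety and $U\subset X$ an open
subset whose complement has codimension at least two. If $F$ is an
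algebraic vector bundle on $U$, then
$H^1(U,F)\to H^1(U^{\an},F^{\an})$ is injective.
\end{theorem}

For $g\geq3$, the fine moduli space $M_g[3]$ of curves with symplectic
level-three structure has such a compactification. It is the
normalisation, in the function field of $M_g[3]$, of the Satake closure
of the Jacobian locus; see \cite[Section~8]{CDN}. If $\xi_g$ vanishes
holomorphically, the torsor therefore has an algebraic section over
$M_g[3]$. Averaging over the finite covering group gives an algebraic
section over $\cM_g$. It suffices to prove that $\xi_g\neq0$
algebraically.

\subsection{Elliptic tails}

All the poles along the elliptic-tail divisor are controlled by one
lemma.

\begin{lemma}[Sections off the diagonal]\label{lem:diagonal}
Let $C$ have genus $h\geq2$, and let $f$ be a rational section of
$K^k\boxtimes T^r$ on $C\times C$ that is regular off the diagonal.
\begin{enumerate}
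\item If $k\leq4$ and $r\geq1$, then $f=0$.
\item If $k=3$, $r=0$ and $h\geq3$, then $f$ is pulled back from the
first factor.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $f\neq0$ has order $-i$ along the diagonal. Its leading
coefficient is a nonzero section of $K^{k-r-i}$, so $i\leq k-r\leq3$.
Thus $f(x,\cdot)$ is a section of $T^r(3x)$. Take $x$ general, and in
particular not a Weierstrass point.

In (1), this bundle has negative degree unless $h=2$ and $r=1$. In that
case, a nonzero section would give $3x\sim K+y$. The point $y$ is a base
point of $|K+y|$, so $y=x$ and $2x\sim K$, which is excluded. In (2), we
have $h^0(3x)=1$, so $f(x,\cdot)$ is constant.
\end{proof}

Fix a smooth curve $C$ of genus $g-1$ and a pointed elliptic curve
$C_1$. Attaching $C_1$ at a variable point $y\in C$ gives a complete
curve in the divisor $\Delta_1\subset\Mbar_g$ that meets no other
boundary divisor. These curves cover a dense open subset of $\Delta_1$.
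Along each of them,
\begin{equation}\label{eq:tail}
 E_1\simeq\bigl(H^0(K_C)\oplus H^0(K_{C_1})\bigr)\otimes\cO_C,
 \qquad \cO(\Delta_1)\simeq T_C.
\end{equation}

\begin{proposition}[Lowering the genus]\label{prop:lower}
If $g\geq4$ and $\xi_g=0$, then $\xi_{g-1}=0$.
\end{proposition}

\begin{proof}
Rule \eqref{eq:relaxed} defines a torsor under $\Hom(E_1,K^3)$ on the
relative smooth locus of the universal stable curve. An algebraic
relaxed projective connection $Q$ over $\cM_g$ is a rational section of
it. Let $Z$ be the divisor of points $x\in C\setminus\{y\}$ on the
curves $C\cup_yC_1$ with $C$ and $C_1$ smooth.

Suppose that $Q$ has a pole of order $r\geq1$ along $Z$. Its leading
coefficient does not depend on a local trivialisation of the torsor. It
is a nonzero regular section of
$\Hom(E_1,K^3)\otimes\cO(r\Delta_1)$ on $Z$. For fixed $C$ and $C_1$,
its components under \eqref{eq:tail} are sections of
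$K^3\boxtimes T^r$ off the diagonal. They vanish by
Lemma~\ref{lem:diagonal}(1), a contradiction. Thus $Q$ extends over $Z$.

Fix $C_1$ and restrict to $\phi\in H^0(K_C)$. If $\Pi$ is any projective
connection on $C$, then $Q_\phi-\Pi\phi$ is a section of
$K^3\boxtimes\cO$ off the diagonal. By Lemma~\ref{lem:diagonal}(2), it is
independent of $y$. The restriction of $Q$ therefore descends along the
smooth surjection $(C,x,y)\mapsto(C,x)$ to an algebraic relaxed
projective connection over $\cM_{g-1}$.
\end{proof}

\subsection{Genus three}

The expression $\phi_1Q_{\phi_2}-\phi_2Q_{\phi_1}$ is a quartic
differential. It measures the failure of $Q$ to come from a projective
connection. In genus three it must vanish.

\begin{lemma}[Absence of covariants]\label{lem:quartic}
Every algebraic homomorphism $\Psi:\bigwedge^2E_1\to E_4$ on $\cM_3$ is
zero.
\end{lemma}

\begin{proof}
We first extend $\Psi$ over the two boundary divisors of $\Mbar_3$.

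Suppose that it has a pole of order $r\geq1$ along $\Delta_1$. By
\eqref{eq:tail}, the leading coefficient gives sections of
$\omega^4\otimes T_C^r$ on the total space
$(C\times C)\cup(C_1\times C)$ of a test family. Here $\omega$ is the
relative dualising sheaf and $T_C$ is pulled back from the base, which
is the second factor. These sections vanish on the first component by
Lemma~\ref{lem:diagonal}(1). They vanish on the second because $\omega$
is there pulled back from $C_1$ and $T_C^r$ has negative degree. Hence
there is no pole along $\Delta_1$.

Suppose next that $\Psi$ has a pole of order $r\geq1$ along $\Delta_0$.
It is then a global section of $\Hom(\bigwedge^2E_1,E_4)(r\Delta_0)$
that does not vanish identically on $\Delta_0$. We use the standard test
curve of \cite{HM}. Take a general pointed curve $(C,o)$ of genus two,
blow up $C\times C$ at $(o,o)$, and glue the strict transforms of the
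diagonal and of $\{o\}\times C$. On the base $C$ of this family,
$$
 \cO(\Delta_0)\simeq T(-2o),\qquad
 0\longrightarrow H^0(K)\otimes\cO_C\longrightarrow E_1
 \xrightarrow{\ \Res\ }\cO_C\longrightarrow0.
$$
These test curves cover a dense subset of $\Delta_0$, and
$\bigwedge^2E_1$ is an iterated extension of trivial line bundles on
each. We would therefore obtain a nonzero section of
$E_4\otimes T^r(-2ro)$. Evaluating it at a general fixed point $x$ of
the fibre gives a nonzero section of $T^r(4x-2ro)$. This line bundle has
degree $4-4r\leq0$ and is nontrivial for general $x$, a contradiction.

Thus $\Psi$ is regular on $\Mbar_3$. Let $W$ be the space of linear
forms in three variables. The smooth and irreducible nodal quartics
form an open subset of $\mathbb P^{14}$ with complement of codimension
two. On this subset, adjunction gives $\mathrm{SL}_3$-equivariant
descriptions
$$
 E_1=W\otimes\cO(1),\qquad
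 0\longrightarrow\cO(3)\longrightarrow\Sym^4W\otimes\cO(4)
 \longrightarrow E_4\longrightarrow0.
$$
These formulas define vector bundles on all of $\mathbb P^{14}$, so the
pullback of $\Psi$ extends to an invariant global section of
$\bigwedge^2W^\vee\otimes E_4(-2)$. Since $H^1(\cO(1))=0$ and
$\mathrm{SL}_3$ is reductive, it lifts to an invariant section of
$\bigwedge^2W^\vee\otimes\Sym^4W\otimes\cO(2)$. Using
$\bigwedge^2W^\vee\simeq W$, we read this as an equivariant map
$$
 \Sym^2(\Sym^4W)\longrightarrow W\otimes\Sym^4W.
$$
The irreducible summands of the source correspond to the partitions
$(8)$, $(6,2)$, $(4,4)$, and those of the target to $(5)$, $(4,1)$. The
map is zero, and hence $\Psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xi}]
By Theorem~\ref{thm:gaga} and Proposition~\ref{prop:lower}, it is enough
to exclude an algebraic relaxed projective connection $Q$ over $\cM_3$.
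By Lemma~\ref{lem:quartic}, the quotient $\Pi=Q_\phi/\phi$ would be
independent of $\phi$. The canonical system has no base points, so $\Pi$
would be a regular projective connection on the universal curve.

General hyperplane sections of the compactification of $M_3[3]$ give a
smooth complete curve $Y\subset M_3[3]$, with a family $f:X\to Y$. Such a
family has no holomorphic relative projective connection \cite{DG}. We
recall the reason. The operator $v\mapsto v'''+2\Pi v'+\Pi'v$ from
$T_{X/Y}$ to $K_{X/Y}^2$ defines a relative connection on the bundle $J$
of relative $2$-jets of $T_{X/Y}$. The Atiyah class of $J$ then comes
from $H^1(X,f^*K_Y\otimes\operatorname{End}J)$. Its square vanishes
because $K_Y$ has rank one, so $\operatorname{ch}_2(J)=0$. But the
graded pieces of $J$ are $T_{X/Y}$, $\cO_X$ and $K_{X/Y}$, whence
$$
 \operatorname{ch}_2(J)=K_{X/Y}^2=12\deg E_1|_Y>0.\qedhere
$$
\end{proof}

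\section{The harmonic coordinates}
\label{sec:harmonic}

We now study the particular map \eqref{eq:harmonic}, by an argument that
also covers genus two. Let $\rho|dz|^2$ be the hyperbolic metric, so that
$\partial\dbar\log\rho=\rho/2$. A form $\mu\in A^{0,1}(T^k)$ is
\emph{harmonic} if $\rho^k\bar\mu$ is a holomorphic $(k+1)$-differential.
With the underlying complex structure as reference, each $G$-orbit
contains exactly one $m$ whose coefficients are all harmonic
\cite{Nolte}. The map \eqref{eq:harmonic} records their cohomology
classes. For $n\geq4$, let $H:\cT^n\to V_3$ be its component of degree
three.

\subsection{The antiholomorphic derivative}

On vector fields, with norm $\|v\|^2=\int|v|^2\rho^2\,dA$, put
$$
 Lv=v-\rho^{-2}\partial(\rho\,\dbar v).
$$
Integration by parts gives
$(Lv,v)=\|v\|^2+\int\rho\,|\dbar v|^2\,dA$. Thus the self-adjoint
elliptic operator $L$ is invertible, and $\|v\|\leq\|Lv\|$. The formula
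below is similar in shape to Wolpert's formula for the Weil--Petersson
curvature \cite{Wolpert}.

\begin{lemma}[First variation]\label{lem:variation}
Let $\nu=\bar\phi/\rho$ and $\mu=\bar\psi/\rho^2$, where
$\phi\in H^0(K^2)$ and $\psi\in H^0(K^3)$. Then
$$
 \partial_{\bar t}\,H(t\nu p+\mu p^2)\big|_{t=0}
 =2\bigl[\mu\,L^{-1}(\bar\nu\mu)\bigr]\in H^1(C,T^3).
$$
\end{lemma}

\begin{proof}
The value of $H$ at $t=0$ is zero, so the derivative is unambiguous. Put
$f=\bar\nu\mu=\phi\bar\psi/\rho^3$, and work modulo $O(|t|^2)$. The
surface $C_t$ with Beltrami differential $t\nu$ has the frame
$P=p-\bar t\bar\nu\bar p$, dual to $dz+t\nu\,d\bar z$. Modulo the ideal,
$\bar P=\mu p^2$ and $p=P+\bar tfP^2$. With reference $C_t$, the structure
is therefore
$$
 \bar P=\mu P^2+2\bar tf\mu\,P^3.
$$
It is made harmonic by a gauge transformation that depends smoothly on
$t$ and is trivial at $t=0$. Let $w\in A^0(T^2)$ be the coefficient of
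$\bar t$ in its degree-two part. By \eqref{eq:gauge}, the coefficient of
$\bar t$ in the harmonic representative is $\dbar w$ in degree two. In
degree three it is, up to an exact form,
$$
 2f\mu+\{w,\mu\}=2\mu v,\qquad v:=f-\rho^{-2}\partial(\rho^2w).
$$
Here we used $\partial(\rho^2\mu)=0$. It remains to show that $Lv=f$.

Since $\nu$ is harmonic, the hyperbolic area form is stationary at $t=0$
by Ahlfors' lemma \cite{Ahlfors}. A differential
$\psi_t(dz+t\nu\,d\bar z)^3$ is holomorphic on $C_t$ exactly when
$\dbar\psi_t=t(\nu\,\partial\psi_t+3\psi_t\,\partial\nu)$. Apply this to
$\rho^2$ times the conjugate of the degree-two coefficient, take the
coefficient of $t$, and conjugate. The result is
$$
 \partial(\rho^2\dbar w)=\bar\nu\,\dbar\bar\psi+3\bar\psi\,\dbar\bar\nu
 =\rho^2\dbar f.
$$
It follows that $\dbar v=-2w\,\partial\dbar\log\rho=-\rho w$.
Substituting $w=-\rho^{-1}\dbar v$ in the definition of $v$ gives $Lv=f$.
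\end{proof}

\subsection{Evaluation on a thin collar}

The equation $Lv=f$ can be solved explicitly on a hyperbolic cylinder.
This shows that the derivative is nonzero on a surface with a short
geodesic.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For $n=3$, the map \eqref{eq:harmonic} is $m_2\mapsto[m_2]$, which is
biholomorphic by Proposition~\ref{prop:charts}. Let $n\geq4$. The family
in Lemma~\ref{lem:variation} is holomorphic, so it suffices to find one
case in which its derivative is nonzero.

Choose $C$ with small systole $\ell$. By the collar lemma it contains
the cylinder
$$
 z=x+iy,\qquad x\in\mathbb R/\ell\mathbb Z,\qquad \ell<y<\pi-\ell,
 \qquad \rho=\sin^{-2}y.
$$
Let $\chi(y)$ be a cut-off function supported in this cylinder, equal to
$1$ on $[2\ell,\pi-2\ell]$, with $\chi^{(i)}=O(\ell^{-i})$ for $i=1,2$.
All norms below are hyperbolic, and unmarked norms are $L^2$-norms. The
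pointwise norm of $dz^k$ is $\sin^ky$. The region where $\chi$ varies has
bounded area, and the hyperbolic derivatives of $\chi$ are bounded.
Hence $\|\dbar(\chi\,dz^k)\|=O(\ell^k)$.

For $k=2,3,4$, the standard $L^2$-estimate for $\dbar$ on $K^k$ has a
constant independent of $C$. It gives $\theta_k\in H^0(K^k)$ with
$$
 \|\theta_k-\chi\,dz^k\|=O(\ell^k),\qquad
 \|\theta_k\|=O(\ell^{1/2}),\qquad
 \|\theta_k\|_\infty=O(\ell^{-1/2}).
$$
The last bound follows from the mean value inequality on embedded discs
of radius $\ell/2$.

Take $\phi=\theta_2$ and $\psi=\theta_3$. The vector fields
$f=\theta_2\bar\theta_3/\rho^3$ and $f_1=\theta_3\bar\theta_4/\rho^4$
satisfy
$$
 \|f-\chi^2\sin^6y\|=O(\ell^{3/2}),\qquad
 \|f_1-\chi^2\sin^8y\|=O(\ell^{3}).
$$
On functions of $y$ we have
$Lv=v-\frac14\sin^4y\;\partial_y(\sin^{-2}y\;\partial_yv)$, and so
$L(\sin^4y)=2\sin^6y$. Thus $v_0=\frac12\chi\sin^4y$ satisfies
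$\|Lv_0-\chi^2\sin^6y\|=O(\ell^3)$. Consequently
$\|L^{-1}f-v_0\|=O(\ell^{3/2})$. Since $v_0$ and $f_1$ have norm
$O(\ell^{1/2})$, we obtain
$$
 \pi\,\langle\theta_4,\mu\,L^{-1}f\rangle=(L^{-1}f,f_1)
 =\frac\ell2\int_0^\pi\sin^8y\,dy+O(\ell^2).
$$
This is nonzero for small $\ell$. Hence $H$ is not holomorphic for $\IFT$,
whereas it is holomorphic for $\IB$ by definition.
\end{proof}

\section{The classification of linearisable Fock--Thomas spaces}
\label{sec:end}

Proposition~\ref{prop:trace} and Theorem~\ref{thm:xi} exclude
$\Mod_g$-equivariant linearising coordinates for $g\geq3$. We deduce the
negative cases of the main theorem from this, after constructing the
linearisations in the remaining cases.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=3$, the Fuchsian locus is an equivariant holomorphic section of
the $V_2$-torsor $\cT^3\to\cT$. Thus $\cT^3\simeq V_2$.

Let $g=2$, and let $\Gamma_3$ be the level-three subgroup of $\Mod_2$. The
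manifold $\cT/\Gamma_3$ is Stein, because it is finite over the affine
variety $M_2$ \cite{Igusa}. Assume inductively that $\cT^{n-1}$ is an
equivariant holomorphic vector bundle over $\cT$. Then
$\cT^{n-1}/\Gamma_3$ is Stein, so the torsor $\cT^n\to\cT^{n-1}$ has a
$\Gamma_3$-equivariant holomorphic section by Cartan's Theorem~B.
Averaging makes the section $\Mod_2$-equivariant. It identifies $\cT^n$
with $\cT^{n-1}\times_{\cT}V_{n-1}$. This proves both assertions in genus
two.

Now let $g\geq3$ and $n\geq4$. A $\Gamma$-equivariant linearising
coordinate could be averaged over $\Mod_g/\Gamma$ to give a
$\Mod_g$-equivariant one. Hence none exists.

Suppose that $\Theta:\cT^n\to\cW$ is a $\Gamma$-equivariant
biholomorphism onto an equivariant vector bundle. The fibres of both
spaces over $\cT$ are complex affine spaces, and $\cT$ is biholomorphic
to a bounded domain. By Liouville's theorem, $\Theta$ covers an
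automorphism of $\cT$, which commutes with $\Gamma$. After pulling back
$\cW$, we may assume that this automorphism is the identity. The vertical
derivative of $\Theta$ along the Fuchsian locus is then an equivariant
isomorphism $V_2\oplus\cdots\oplus V_{n-1}\to\cW$. Composing $\Theta$ with
its inverse and projecting to $V_3$ gives a $\Gamma$-equivariant
linearising coordinate of degree three, a contradiction. This proves (1).

Finally, suppose that $\cT^n\to\cT^k$ has a $\Gamma$-equivariant
holomorphic section, where $3\leq k<n$. It induces such a section $\sigma$
of the $V_k$-torsor $\varpi:\cT^{k+1}\to\cT^k$. The map
$\Phi(m)=m-\sigma(\varpi(m))$ takes values in $V_k$ and commutes with
translations by $V_k$. It is therefore a $\Gamma$-equivariant linearising
coordinate of degree $k$ on $\cT^{k+1}$, again a contradiction. This
proves (2).
\end{proof}

\end{document}
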